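\documentclass[11pt,leqno,twoside]{amsart}
\usepackage[a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Non-radial ground states of the Hardy-Sobolev equation]{Uniqueness and nondegeneracy of the non-radial ground states of the Hardy-Sobolev equation outside a compact set of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of
\[
-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^{p_s-1}}{|x|^s},\qquad u>0\quad\text{in }\R^N\setminus\{0\},
\]
where $N\ge3$, $s\in(0,2)$ and $p_s=\frac{2(N-s)}{N-2}$, in the region $\gamma<\gamma_1(s)$ where they are not radial. In every dimension we prove that, outside a compact subset of this open region, the ground state is nondegenerate and unique up to dilations and rotations. In particular, when $s$ is close to $0$ or to $2$, this holds for \emph{every} $\gamma<\gamma_1(s)$. The continuum of solutions bifurcating at $\gamma_1$ is then a graph over $(-\infty,\gamma_1]$ and consists exactly of the ground states. We also compute the limit of this branch as $s\to0$.
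\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge3$, $s\in(0,2)$, $\gamma<\frac{(N-2)^2}4$ and $p_s=\frac{2(N-s)}{N-2}$. The Hardy-Sobolev inequality
\begin{equation}\label{HS}
\int_{\R^N}|\nabla u|^2\,dx-\gamma\int_{\R^N}\frac{u^2}{|x|^2}\,dx\ge C_{HS}(s,\gamma)\left(\int_{\R^N}\frac{|u|^{p_s}}{|x|^s}\,dx\right)^{\frac2{p_s}}
\end{equation}
is one of the equivalent forms of the Caffarelli-Kohn-Nirenberg inequality \cite{CKN}. Its best constant is attained \cite{CW1}. Up to a constant factor, the extremals are the solutions of
\begin{equation}\label{problem}
-\Delta u-\frac{\gamma}{|x|^2}u=\frac{u^{p_s-1}}{|x|^s}\ \text{ in }\R^N\setminus\{0\},\qquad u>0,\qquad u\in D^{1,2}(\R^N),
\end{equation}
for which the energy $E(u):=\int_{\R^N}|x|^{-s}u^{p_s}dx$ takes its least value $c(s,\gamma)$. We call them ground states.

Whether ground states are radial is decided by the number
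\[
\gamma_1(s)=\frac{(N-2)^2}4-\frac{(N-1)(N-2)^2}{(2-s)(2N-2-s)}<0 .
\]
For $\gamma\ge\gamma_1$, Dolbeault, Esteban and Loss \cite{DEL} proved that every solution of \eqref{problem} is a dilation of an explicit radial function $u_\gamma$. Felli and Schneider \cite{FS} had shown that no ground state is radial in the region
\[
\cR:=\{(s,\gamma):\ 0<s<2,\ \gamma<\gamma_1(s)\}.
\]

Much less is known inside $\cR$. Let $\theta$ be the angle between $x$ and $e_N$. Let $\mathcal K$ be the cone of bounded functions of $D^{1,2}(\R^N)$ which are Kelvin invariant, depend only on $(|x|,\theta)$ and are non-increasing in $\theta$. After a dilation and a rotation, every ground state belongs to $\mathcal K$, see \cite{CW1,LW} and \cite[Theorem 5.1]{BCG}. Bonheure, Casteras and Gladiali \cite{BCG}, following the study of the case $s=0$ in \cite{DGG}, constructed an unbounded continuum $\mathcal C_1$ of non-radial solutions in $\mathcal K$ issued from $(\gamma_1,u_{\gamma_1})$. They left open whether it reaches every $\gamma<\gamma_1$, and gave the existence of ground states as evidence that it does.

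The expansions and numerical computations of Dolbeault and Esteban \cite{DE} suggest a sharper picture: there is only one ground state modulo the invariances, and $\mathcal C_1$ is the curve of ground states. This is not a soft property, since in closely related families of inequalities the optimizers do jump from one branch to another \cite{DE,BD}. For a fixed $s$, uniqueness is known when $\gamma$ is very negative \cite{CW2}. For $\gamma$ close to $\gamma_1$ it can be derived from the quartic stability estimate of Frank and Peteranderl \cite{FP}. These two results leave an interval of values of $\gamma$ uncovered for every $s$. The only global result that we have found in the literature is the recent classification \cite{X} for the analogous cubic equation in the plane.

We work with a class slightly larger than that of ground states. A solution $u$ of \eqref{problem} is called \emph{admissible} if it is non-radial, belongs to $\mathcal K$ and satisfies $E(u)\le(1+s)c(s,\gamma)$. Our main result is the following.

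\begin{theorem}\label{teo:main}
For every $N\ge3$ there is a compact set $K_N\subset\cR$ such that, for all $(s,\gamma)\in\cR\setminus K_N$:
\begin{enumerate}[(i)]
\item problem \eqref{problem} has exactly one admissible solution $u^*_\gamma$, and the ground states are the dilations and rotations of $u_\gamma^*$;
\item the kernel in $D^{1,2}(\R^N)$ of the linearization of \eqref{problem} at $u=u^*_\gamma$ has dimension $N$ and is spanned by
\[
x\cdot\nabla u+\tfrac{N-2}2u,\qquad x_N\partial_iu-x_i\partial_Nu,\quad i=1,\dots,N-1 .
\]
\end{enumerate}
\end{theorem}

Since $K_N$ stays away from the lines $s=0$ and $s=2$, we can determine the whole first branch for two intervals of values of $s$. Here $\mathcal C_1$ is the connected component of $(\gamma_1,u_{\gamma_1})$ in the closure of the set of pairs $(\gamma,u)$ with $u\in\mathcal K$ a non-radial solution, for the topology of $\R\times(D^{1,2}\cap L^\infty)$.

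\begin{theorem}\label{teo:branch}
For every $N\ge3$ there is $s_0>0$ with the following property. If $s\in(0,s_0)\cup(2-s_0,2)$, the conclusions of Theorem \ref{teo:main} hold for every $\gamma<\gamma_1$, and
\[
\mathcal C_1=\{(\gamma_1,u_{\gamma_1})\}\cup\{(\gamma,u^*_\gamma):\ \gamma<\gamma_1\}
\]
is a continuous graph over $(-\infty,\gamma_1]$. Moreover $C_{HS}(s,\cdot)$ is of class $C^1$ on $(-\infty,\frac{(N-2)^2}4)$.
\end{theorem}

For $s=0$ the first branch is vertical: it consists of Aubin-Talenti functions at $\gamma=0$. The next result shows how it unfolds for $s>0$. For $\rho\ge0$ set
\begin{equation}\label{def:A}
A(\rho)=\int_\R\int_{S^{N-1}}\frac{d\omega\,dt}{(\cosh\rho\cosh t-\omega_N\sinh\rho)^{N-2}},\qquad
\bar A(\rho)=\frac1{\sinh^N\rho}\int_0^\rho A(r)\,d(\sinh^Nr),
\end{equation}
and $\Phi(\rho)=N(N-2)|S^N|/(8\bar A(\rho))$.

\begin{theorem}\label{teo:limit}
The function $\Phi$ increases strictly from $\Phi(0)=\frac{N(N-2)^2}{8(N-1)}=\lim_{s\to0}|\gamma_1(s)|/s$ to $+\infty$. Let $(s,\gamma)\in\cR$ with $s\to0$ and $|\gamma|/s\to\beta$. If $\beta=\Phi(\rho)$, then $u^*_\gamma$ converges in $D^{1,2}(\R^N)$ to the Aubin-Talenti function with centre $(\tanh\rho)e_N$ and scale $1/\cosh\rho$. If $\beta=+\infty$, its energy concentrates at $e_N$.
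\end{theorem}

These results do not settle the uniqueness question completely. We expect that $K_N$ can be taken empty, but we cannot prove it, and our argument gives no explicit value of $s_0$.

The proof of Theorem \ref{teo:main} follows sequences of parameters that leave every compact subset of $\cR$. What is new is the treatment of the sides $s\to0$ and $s\to2$, uniformly on the whole half-line $\gamma<\gamma_1$. As $s\to2$ the equation becomes logarithmic (compare \cite{WZ}) and its variables separate. We are left with a nonlinear problem on $S^{N-1}$, whose monotone solutions have to be understood for all values of a parameter. As $s\to0$ the limit problem is degenerate for every $\gamma$, and the ground state is selected by an identity of Kazdan-Warner type. The selection is unique because $\Phi$ is monotone, which we deduce from an eigenvalue equation for $A$ in hyperbolic space. In the concentrating regime we use the barriers of Druet, Hebey and Robert \cite{DHR}, and we apply the identity to differences of solutions, in the spirit of \cite{DLY}.

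The paper is organized as follows. Section \ref{se:2} reduces Theorem \ref{teo:main} to a linear problem on a cylinder, and Section \ref{se:3} deals with the logarithmic equation on the sphere. Section \ref{se:4} treats sequences with $s$ bounded away from $0$, and Section \ref{se:5} those with $s\to0$. The three theorems are proved in Section \ref{se:6}. Appendix \ref{se:A} contains the linear tools.

\subsection{Notations}
\begin{itemize}
\item $m=N-1$, $p=p_s-1$, $\e=p-1=\frac{2(2-s)}{N-2}$, $2^*=\frac{2N}{N-2}$, $p^*=2^*-1$.
\item $\Lambda=\frac{(N-2)^2}4-\gamma$, so that $\gamma<\gamma_1$ reads $\e\Lambda>\frac{4m}{4+\e}$.
\item $\cZ_R=\R\times S^m_R$, where the sphere has radius $R$; $\cZ=\cZ_1$ and $\cZ_\infty=\R^N$. Convergence on $\cZ_R$ as $R$ varies is understood in normal coordinates at the point $o=(0,Re_N)$.
\item $t$ is the first coordinate on $\cZ_R$, $z=\cos\theta$, and $d$ is the distance to $o$.
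\item A function is \emph{symmetric} if it is even in $t$ and $O(N-1)$-invariant.
\item We omit the index of sequences and pass to subsequences freely. Constants $C,c>0$ do not depend on the index.
\end{itemize}

\section{The problem on the cylinder}\label{se:2}

Write $u(x)=|x|^{-\frac{N-2}2}w(t,\omega)$ with $t=-\log|x|$ and $\omega=x/|x|$. Then \eqref{problem} becomes
\begin{equation}\label{cyl}
-\Delta w+\Lambda w=w^p,\qquad w>0,\qquad w\in H^1(\cZ),
\end{equation}
and $E(u)=\int_\cZ w^{p+1}$. The number $c(s,\gamma)$ is the minimum of $\int|w|^{p+1}$ among the nonzero functions with $\int(|\nabla w|^2+\Lambda w^2)=\int|w|^{p+1}$.

Kelvin invariance means that $w$ is even in $t$, and in this case $w_t<0$ for $t>0$ by the moving plane argument of \cite{CW1}. So an admissible $w$ is symmetric, non-increasing in $|t|$ and in $\theta$, and maximal at $o$. Admissible solutions exist for all parameters in $\cR$, since ground states do. The function $w$ and the $H^1$ solutions of the linearized equation decay, together with their derivatives, like $e^{-a|t|}$ for every $a<\sqrt\Lambda$.

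\begin{lemma}\label{lem:sym}
Let $w$ be admissible and $L=-\Delta+\Lambda-pw^{p-1}$. Then $\ker L$ is spanned by $w_t$, the functions $\omega_iw_z$ for $1\le i\le N-1$, and its symmetric elements.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector orthogonal to $e_N$. The functions $w_t$ and $(\omega\cdot\xi)w_z$ are nonzero elements of $\ker L$. They are odd, and of one sign on $\{t>0\}$ and on $\{\omega\cdot\xi>0\}$ respectively. Hence $0$ is the first Dirichlet eigenvalue of $L$ on these sets, and it is simple. If $\phi\in\ker L$ is orthogonal to all these functions, its odd parts with respect to the corresponding reflections therefore vanish, and $\phi$ is symmetric.
\end{proof}

We call $(w_1,w_2,\phi)$ a \emph{resonant triple} if $w_1,w_2$ are admissible for the same parameters and either
\begin{itemize}
\item $w_1\ne w_2$ and $\phi$ is a nonzero multiple of $w_1-w_2$, or
\item $w_1=w_2$ and $\phi$ is a nonzero symmetric element of $\ker L$.
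\end{itemize}
In both cases
\begin{equation}\label{eq:phi}
-\Delta\phi+\Lambda\phi=\phi\int_0^1p\big(\tau w_1+(1-\tau)w_2\big)^{p-1}d\tau .
\end{equation}
By Lemma \ref{lem:sym}, the conclusions of Theorem \ref{teo:main} hold at every point of $\cR$ at which there is no resonant triple.

The vector field $X=z\sinh t\,\partial_t-\cosh t\,\nabla z$ is a conformal Killing field of $\cZ$, with
\[
\operatorname{div}X=N\sigma,\qquad\sigma:=z\cosh t .
\]

\begin{lemma}\label{lem:KW}
Every admissible solution $w$ and every resonant triple satisfy
\begin{gather}
|\gamma|\int\sigma w^2=\frac s{p+1}\int\sigma w^{p+1},\label{KW}\\
|\gamma|\int\sigma(w_1+w_2)\phi=s\int\sigma\phi\int_0^1\big(\tau w_1+(1-\tau)w_2\big)^pd\tau.\label{KWlin}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y=X+\frac{N-2}2\sigma$ and $L_c=-\Delta+\frac{(N-2)^2}4$. Conformal covariance gives $L_cY=(X+\frac{N+2}2\sigma)L_c$. Since $L_cw=w^p+\gamma w$ and $\frac{N+2}2-\frac{N-2}2p=s$, we get
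\[
L(Yw)=\sigma(sw^p+2\gamma w).
\]
As $2\sqrt\Lambda>1$, we may test this equation with $w$ and with elements of $\ker L$. Testing with $w$, and using $Lw=(1-p)w^p$ and $\int w^pYw=-\frac s{p+1}\int\sigma w^{p+1}$, gives \eqref{KW}. Testing with $\phi\in\ker L$ gives \eqref{KWlin} when $w_1=w_2$. When $w_1\ne w_2$, \eqref{KWlin} is the difference of the identities \eqref{KW} for $w_1$ and $w_2$.
\end{proof}

\section{The logarithmic equation on the sphere}\label{se:3}

In this section we consider, for $m\ge2$ and $\lambda>0$, the problem
\begin{equation}\label{log}
-\Delta h=\lambda h\log h\ \text{ on }S^m,\qquad h=h(\theta)>0\ \text{ non-increasing and non-constant}.
\end{equation}
Assertion (i) below is a special case of the classical rigidity theorems, see \cite{BV,BD}, and identity \eqref{eq:Theta} is a one-dimensional form of the computation behind them. We give a full proof of the three assertions.

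\begin{proposition}\label{prop:log}
\begin{enumerate}[(i)]
\item Problem \eqref{log} has no solution if $\lambda\le m$.
\item If $h$ solves \eqref{log}, the operator $-\Delta-\lambda\log h-\lambda$ on functions of $\theta$ has first eigenvalue $-\lambda$, and all its other eigenvalues are positive.
\item For $\lambda>m$, problem \eqref{log} has at most one solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\varphi=-\log h$, $y=\varphi'\ge0$ and $\varrho=h^2\sin^{m-1}\theta$. Then
\begin{equation}\label{eq:y}
y'+(m-1)y\cot\theta-y^2=-\lambda\varphi .
\end{equation}
Differentiating gives a linear second order equation for $y$, so $y>0$ on $(0,\pi)$. Moreover $y'(0)>0>y'(\pi)$, because otherwise $h=1$ at a pole and $h\equiv1$. With $\Theta:=y'-y\cot\theta$, the differentiated equation reads
\begin{equation}\label{eq:Theta}
(\varrho\,\Theta\sin\theta)'=\varrho\,y\sin\theta\,\big[2y\cot\theta-(\lambda-m)\big].
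\end{equation}

{\bf Step 1.} {\sl Proof of (i).} Multiply \eqref{eq:Theta} by $y/\sin\theta$, whose derivative is $\Theta/\sin\theta$, and integrate. Using also $(\varrho y^3)'=\varrho\,[(m+2)y^3\cot\theta+3y^2\Theta-2y^4]$, we obtain
\begin{equation}\label{eq:rig}
(\lambda-m)\int_0^\pi\varrho y^2=\int_0^\pi\varrho\Big[\Theta^2-\frac6{m+2}\Theta y^2+\frac4{m+2}y^4\Big]\ge c\int_0^\pi\varrho y^4,
\end{equation}
since $9<4(m+2)$. Hence $\lambda>m$.

{\bf Step 2.} {\sl $\Theta\ge0$.} Otherwise let $(\theta_1,\theta_2)$ be a maximal interval on which $\Theta<0$. The function $\varrho\,\Theta\sin\theta$ vanishes at both ends, so the bracket in \eqref{eq:Theta} is negative at some $\theta_3\in(\theta_1,\theta_2)$. It stays negative on $(\theta_3,\theta_2)$. Indeed it is negative for $\theta\ge\frac\pi2$, while for $\theta<\frac\pi2$ we have $(y\cot\theta)'=\Theta\cot\theta-y<0$. Thus $\varrho\,\Theta\sin\theta$ is negative and decreasing on $(\theta_3,\theta_2)$, a contradiction.

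{\bf Step 3.} {\sl Proof of (ii).} Conjugation by $h$ transforms $-\Delta-\lambda\log h$ into $\mathcal A\psi=-\varrho^{-1}(\varrho\psi')'$. Its first eigenvalue is $0$, and we must show that the second one, $\mu_1$, exceeds $\lambda$. The corresponding eigenfunction $\psi_1$ has mean zero with respect to $\varrho\,d\theta$ and changes sign once. By its equation it is strictly monotone, say increasing.

Let $b=\frac2{m+2}$ and $\psi_0=e^{b\varphi}/b$, which is increasing too. By \eqref{eq:y}, $\mathcal A\psi_0=-e^{b\varphi}H$, where
\[
H=y'+(m-1)y\cot\theta+(b-2)y^2=-\lambda\varphi+(b-1)y^2 .
\]
Since $3b-2=-(m-1)b$, we find
\[
(\mathcal A\psi_0-\lambda\psi_0)'=-e^{b\varphi}y\,\big[2(b-1)y'+bH\big]=b\,e^{b\varphi}y\,\big[(m-1)\Theta+(2-b)y^2\big]>0 .
\]
An increasing function has a positive scalar product with $\psi_1$ in $L^2(\varrho\,d\theta)$. Therefore $\int\varrho\psi_0\psi_1>0$ and
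\[
(\mu_1-\lambda)\int\varrho\psi_0\psi_1=\int\varrho(\mathcal A\psi_0-\lambda\psi_0)\psi_1>0 .
\]

{\bf Step 4.} {\sl Proof of (iii).} Let $\lambda$ stay bounded. By \eqref{eq:rig} and the Cauchy-Schwarz inequality,
\[
\lambda\int h^2\log h=\int|\nabla h|^2\le C\int h^2 .
\]
Jensen's inequality then bounds $h$ in $L^2$, hence in $H^1$, and a bootstrap bounds it in $C^{1,1/2}$. As $\max h\ge1$, every limit of solutions is positive by the strong maximum principle of \cite{V}, and the convergence is smooth.

Such a limit solves \eqref{log} or equals $1$. The function $\omega_1h_z$ is a first Dirichlet eigenfunction of $-\Delta-\lambda\log h-\lambda$ on a hemisphere, with eigenvalue $0$. So the limit can equal $1$ only if $\lambda\to m$. Conversely $h\to1$ when $\lambda\to m$, by (i).

The conditions $y>0$, $y'(0)>0>y'(\pi)$ are open. By (ii) and the implicit function theorem, the set of solutions $(\lambda,h)$ is thus a finite covering of $(m,\infty)$. By \cite{CR}, the non-constant axially symmetric solutions near $(m,1)$ form a smooth curve $(\lambda(\tau),1+\tau\cos\theta+O(\tau^2))$. The non-increasing ones are those with $\tau>0$. For them $\lambda'(\tau)\ne0$ by (ii), so the covering has one sheet.
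\end{proof}

\section{Uniqueness away from the Sobolev exponent}\label{se:4}

The aim of this section is the following result.

\begin{proposition}\label{prop:sub}
There is no sequence of resonant triples whose parameters leave every compact subset of $\cR$ and satisfy $s\to s_\infty>0$.
\end{proposition}

Let $R^2=\e\Lambda$, multiply the metric by $R^2$ and set $v=\Lambda^{-1/\e}w$. Equations \eqref{cyl} and \eqref{eq:phi} become, on $\cZ_R$,
\begin{equation}\label{eq:v}
-\Delta v=f_\e(v):=\frac{v^{1+\e}-v}\e,\qquad-\Delta\phi=Q\phi,\qquad Q=Q(v_1,v_2):=\int_0^1f_\e'(\tau v_1+(1-\tau)v_2)\,d\tau .
\end{equation}
We put $f_0(v)=v\log v$. We may assume that $\e\to\e_\infty\in[0,\frac4{N-2})$ and $R\to R_\infty$. The parameters leave every compact subset of $\cR$ in exactly three cases:
\[
\text{(A) }R_\infty=\infty;\qquad\text{(B) }\e_\infty=0\text{ and }m<R_\infty^2<\infty;\qquad\text{(C) }R_\infty^2=\frac{4m}{4+\e_\infty}.
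\]

\subsection{Compactness}

The next lemma holds for any value of $R_\infty$.

\begin{lemma}\label{lem:comp}
Let $v$ be a sequence of admissible solutions. Then $v$ is bounded, $v\to0$ uniformly as $d\to\infty$, and $\int e^{ad}(v^2+|\nabla v|^2)\le C$ for some $a>0$. A subsequence converges in $C^1_{loc}$ to a positive solution $v_\infty$ of $-\Delta v_\infty=f_{\e_\infty}(v_\infty)$ on $\cZ_{R_\infty}$.

Let $v_1,v_2$ be two sequences with these properties and with the same limit. If $\zeta\in H^1$ solves $-\Delta\zeta=Q(v_1,v_2)\zeta$ and $\|\zeta\|_2=1$, then a subsequence converges in $C^1_{loc}$ to a nonzero $H^1$ solution of $-\Delta\zeta_\infty=f'_{\e_\infty}(v_\infty)\zeta_\infty$.
\end{lemma}

\begin{proof}
Fix a nonnegative smooth $\chi\not\equiv0$ supported in a small ball around $o$. Since $f_\e(v)\ge v\log v$, the number $\tau$ such that $\int|\nabla(\tau\chi)|^2=\int\tau\chi f_\e(\tau\chi)$ is bounded. Admissibility then gives $\int v^{2+\e}\le C$.

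Let $M=v(o)\ge1$, and choose $\e'>\e_\infty$ with $N\e'/2<2+\e_\infty$. We have $|\Delta v|\le CM^{1+\e'}$, so $|\nabla v|\le CM^{1+\e'/2}$ by interior estimates. Hence $\int v^{2+\e}\ge cM^{2+\e-N\e'/2}$. This bounds $v$ and $\nabla v$.

If $v(x)\ge\eta$, then by monotonicity $v\ge\eta$ on a minimizing geodesic from $o$ to $x$. Thus $v\ge\eta/2$ on a set of volume at least $c_\eta d(x)$, and $d(x)\le C_\eta$.

The function $f_\e'$ is increasing, and $f'_{\e_\infty}(\eta)<0$ for small $\eta$. So $f_\e(v)/v\le f_\e'(v)$ and $Q$ are bounded above everywhere, and are at most $-c$ outside a fixed ball. Testing the equations with $e^{a\min(d,T)}v$ and $e^{a\min(d,T)}\zeta$ for small $a$, and letting $T\to\infty$, gives the weighted bound for $v$ and the same bound for $\zeta$.

The limit $v_\infty$ satisfies $v_\infty(o)\ge1$, so it is positive by \cite{V}. Consequently $Q\to f'_{\e_\infty}(v_\infty)$ locally uniformly. The weighted bound shows that $\zeta_\infty\ne0$.
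\end{proof}

\begin{lemma}\label{lem:split}
Assume $\e_\infty=0$. If $R_\infty=\infty$, then $v_\infty(x)=e^{N/2-|x|^2/4}$. Otherwise $v_\infty=e^{1/2-t^2/4}h(\theta)$, where $h\equiv1$ or $h$ solves \eqref{log} with $\lambda=R_\infty^2$.
\end{lemma}

\begin{proof}
The operator $-\Delta-\log v_\infty$ maps $v_\infty$ to $0$, $\partial_tv_\infty$ to itself, and $tv_\infty$ to $-2\partial_tv_\infty$. So it annihilates $2\partial_tv_\infty+tv_\infty\in L^2$. By Lemma \ref{lem:A1} this function is a multiple of $v_\infty$, and being odd in $t$ it vanishes. In $\R^N$ the same argument applies to every coordinate. Substitution in the equation concludes the proof.
\end{proof}

\subsection{Nondegenerate limits}

\begin{proof}[Proof of Proposition \ref{prop:sub} in cases (A) and (B)]
By Lemma \ref{lem:comp} it is enough to show that $v_\infty$ is uniquely determined, and that $L_\infty=-\Delta-f'_{\e_\infty}(v_\infty)$ has no nonzero symmetric element in its kernel.

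In case (A) with $\e_\infty>0$, $v_\infty$ is the unique positive decaying solution in $\R^N$ with maximum at the origin, and $\ker L_\infty$ is spanned by its first derivatives \cite{GNN,K,W}. If $\e_\infty=0$, the same holds by Lemma \ref{lem:split}, since $L_\infty=-\Delta+\frac{|x|^2}4-\frac N2-1$. No nonzero combination of these derivatives is symmetric.

In case (B), we first show that $h\not\equiv1$. Apply Lemma \ref{lem:comp} to a multiple of $\omega_1v_z$. We obtain $\zeta_\infty\in\ker L_\infty$, nonzero and with $\omega_1\zeta_\infty\ge0$. If $h\equiv1$, then $\omega_1v_\infty$ is an eigenfunction of $L_\infty$ with eigenvalue $mR_\infty^{-2}-1\ne0$. It must be orthogonal to $\zeta_\infty$, which is absurd.

Thus $h$ is the unique solution of \eqref{log}, and
\[
L_\infty=\Big(-\partial_t^2+\frac{t^2}4-\frac12\Big)+\big(-\Delta_{S^m_{R_\infty}}-\log h-1\big).
\]
On even functions the first operator has eigenvalues $0,2,4,\dots$. By Proposition \ref{prop:log}, on functions of $\theta$ the second has the eigenvalue $-1$ and otherwise positive eigenvalues. No sum of two such eigenvalues is zero.
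\end{proof}

\subsection{Near the bifurcation point}

\begin{proof}[Proof of Proposition \ref{prop:sub} in case (C)]
We return to the metric of $\cZ$, where the equation is $-\Delta v=F(v)$ with $F=\lambda f_\e$ and $\lambda=R^2$. The potential $Q$ is now formed with $F$. The radial solution is
\[
V(t)=(1+\tfrac\e2)^{1/\e}\big(\cosh(\sqrt{\e\lambda}\,t/2)\big)^{-2/\e}\le Ce^{-c|t|}.
\]
The sequences $v_1,v_2,V$ have the same limit. This follows from \cite{DEL} if $\e_\infty>0$, and from Lemma \ref{lem:split} and Proposition \ref{prop:log}(i) if $\e_\infty=0$.

Let $L_0=-\Delta-F'(V)$ and $g=V^{1+\e/2}z$. Then $L_0g=-\eta g$ with $\eta=\lambda(1+\frac\e4)-m\to0$. The symmetric kernel of the limit operator is spanned by the limit of $g$. For $\e_\infty>0$ this is contained in \cite{FS} and \cite[Theorem 1.1]{BCG}, and for $\e_\infty=0$ it follows by separation of variables. As $F'(V)\le-c$ for large $|t|$, a compactness argument shows that $L_0^{-1}$ is uniformly bounded in $L^2$ on the symmetric functions orthogonal to $g$.

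{\bf Step 1.} {\sl Pointwise bounds.} Fix $\kappa=\frac1{20}$ and let $\ell(y)=(1-y^\e)/\e$, so that $F(y)=-\lambda y\ell(y)$. For $a>0$,
\[
-\Delta V^a=-aV^a\big[\lambda\ell(V)+(a-1)(V'/V)^2\big].
\]
By concavity in $a$, we have $\ell(V^a)\ge a\ell(V)$ for $a\le1$ and the reverse inequality for $a\ge1$. Hence $V^{1-\kappa}$ is a supersolution and $V^{1+\kappa}$ a subsolution. Take $T$ so large that all the functions involved lie, for $|t|\ge T$, in an interval where $F'<0$. Since $v_i/V\to1$ at $|t|=T$, comparison gives
\begin{equation}\label{eq:two}
V^{1+\kappa}\le v_i\le V^{1-\kappa}\qquad\text{for }|t|\ge T .
\end{equation}

In Steps 1 and 2, $(v_1,v_2)$ may also stand for a pair $(v_i,V)$. By \eqref{eq:two}, for $|t|\ge T$,
\[
(-\Delta-Q)V^{1-2\kappa}\ge\lambda V^{1-2\kappa}\big[\kappa\ell(V)-V^{\e(1-\kappa)}\big],
\]
which is positive once $T$ is large. So, by Lemma \ref{lem:A1}, every $H^1$ solution of $-\Delta\zeta=Q\zeta$ satisfies $|\zeta|\le C\|\zeta\|_2V^{1-2\kappa}$.

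If $\zeta\neq0$ is symmetric, Lemma \ref{lem:comp} allows us to normalize it by $\zeta-g\perp g$, and then $\zeta-g\to0$ locally uniformly. This applies in particular to $\xi_i:=v_i-V$. Writing $\xi_i-\tau_ig\perp g$, we get
\[
\tau_i\to0,\qquad|\xi_i|\le C\tau_iV^{1-2\kappa},\qquad\xi_i/\tau_i-g\to0\ \text{ locally uniformly}.
\]
Here $\tau_i>0$, because $v_i$ is non-radial and non-increasing in $\theta$. For the pair $(v_i,V)$ we take $\xi_2=0$ and $\tau_2=0$.

{\bf Step 2.} {\sl Expansion.} Let $\tau=\max(\tau_1,\tau_2)$. We have $|F^{(j)}(y)|\le Cy^{1-j}$ for $j=2,3,4$ and bounded $y$. With derivatives evaluated at $V$, Taylor's formula and \eqref{eq:two} give
\begin{equation}\label{eq:Taylor}
Q-F'=\tfrac12F''(\xi_1+\xi_2)+\tfrac16F'''(\xi_1^2+\xi_1\xi_2+\xi_2^2)+O(\tau^3V^{-9\kappa}).
\end{equation}
By dominated convergence, $L_0\zeta=(Q-F')\zeta=\frac{\tau_1+\tau_2}2F''g^2+o(\tau)$ in $L^2$. The function $F''g^2$ is even in $z$, hence orthogonal to $g$. With $r=L_0^{-1}(F''g^2)\perp g$ we obtain, in $L^2$,
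\[
\zeta=g+\tfrac{\tau_1+\tau_2}2r+o(\tau),\qquad\xi_i=\tau_ig+\tfrac{\tau_i^2}2r+o(\tau_i^2),
\]
the second formula being the first one for the pair $(v_i,V)$. Now insert these formulas and \eqref{eq:Taylor} in $-\eta\|g\|_2^2=\int(Q-F')\zeta g$. Since $F''g$ is bounded, the result is
\begin{equation}\label{eq:cubic}
-\eta\|g\|_2^2=(b+o(1))(\tau_1^2+\tau_1\tau_2+\tau_2^2),\qquad b:=\lim\Big(\frac12\int F''g^2r+\frac16\int F'''g^4\Big).
\end{equation}
For the pairs $(v_i,V)$ this reads $-\eta\|g\|_2^2=(b+o(1))\tau_i^2$. If $b\ne0$, we deduce that $\tau_1/\tau_2\to1$. Then \eqref{eq:cubic} for the resonant triple gives $b=3b$, a contradiction.

{\bf Step 3.} {\sl $b<0$.} Here all objects are those of the limit problem. If $\e_\infty=0$, then $F''=m/V$, $F'''=-m/V^2$, $g=Vz$ and
\[
r=V\Big[-\frac1{m+1}+\frac m{m+2}\Big(z^2-\frac1{m+1}\Big)\Big].
\]
The averages of $z^2$ and $z^4$ on $S^m$ are $\frac1{m+1}$ and $\frac3{(m+1)(m+3)}$. Hence $b=-\frac{4m}{(m+1)(m+2)(m+3)}\int_\cZ V^2$.

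If $\e_\infty>0$, we use the main theorem of \cite{FP}: for $\gamma=\gamma_1$, the quotient associated with \eqref{HS} exceeds its minimum by at least $c\operatorname{dist}(v,\mathcal M)^4/\|v\|^4$. Here $\mathcal M$ is the set of multiples of translates of $V$, and the distance and the norm are those of $H^1(\cZ)$.

Let $J$ be the action functional of $-\Delta v=F(v)$ and $V_\tau=V+\tau g+\frac{\tau^2}2r$. Since $|g|+|r|\le CV$, Taylor's formula gives $J(V_\tau)=J(V)-\frac b4\tau^4+o(\tau^4)$ and $J'(V_\tau)=O(\tau^3)$. Therefore $\max_{a>0}J(aV_\tau)=J(V)-\frac b4\tau^4+o(\tau^4)$. This maximum is a positive multiple of a positive power of the quotient of $V_\tau$, and $\operatorname{dist}(V_\tau,\mathcal M)\ge c\tau$. So $b<0$.
\end{proof}

\section{Uniqueness near the Sobolev exponent}\label{se:5}

In this section $s\to0$, and $\gamma<\gamma_1(s)$ is arbitrary.

\begin{proposition}\label{prop:crit}
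There is no sequence of resonant triples with $s\to0$.
\end{proposition}

We now take $R=\sqrt\Lambda>\frac{N-2}2$, multiply the metric by $R^2$ and set $v=\Lambda^{-1/\e}w$. Then
\[
-\Delta v+v=v^p\quad\text{on }\cZ_R .
\]
Identities \eqref{KW} and \eqref{KWlin} hold for $v$, with $\sigma=z\cosh(t/R)$ and with $|\gamma|$ replaced by $\delta:=|\gamma|/\Lambda\in(0,1)$. We assume that $R\to R_\infty\le\infty$.

Let $S$ be the Sobolev constant. For admissible $v$, concentrated test functions show that $\|v\|_{H^1}^2=\int v^{p+1}\le S^{N/2}+o(1)$. On the other hand,
\[
S\|v\|_{2^*}^2\le\|v\|_{H^1}^2-\delta\|v\|_2^2,\qquad\|v\|_{p+1}\le\|v\|_2^\vartheta\|v\|_{2^*}^{1-\vartheta}\quad\text{with }\vartheta\to0 .
\]
The first inequality is Sobolev's inequality written on $\cZ_R$. It follows that
\begin{equation}\label{eq:energy}
\|v\|_{H^1}^2\to S^{N/2},\qquad\int v^{2^*}\to S^{N/2},\qquad\delta\|v\|_2^2\to0 .
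\end{equation}
We distinguish two cases, according to whether $M=v(o)\ge1$ is bounded or not.

\subsection{The family of bubbles}

On $\cZ$, the symmetric solutions of \eqref{cyl} for $s=\gamma=0$ are, by \cite{CGS},
\[
B_\rho=\Big(\frac{N(N-2)}4\Big)^{\frac{N-2}4}D^{-\frac{N-2}2},\qquad D=\cosh\rho\cosh t-z\sinh\rho,\qquad\rho\in\R .
\]
In $\R^N$, $B_\rho$ is the Aubin-Talenti function with centre $(\tanh\rho)e_N$ and scale $1/\cosh\rho$. The symmetric kernel of the linearized operator is spanned by $\partial_\rho B_\rho$ \cite{BE}. Below, integrals containing $\sigma$ are computed first in $\omega$ and then in $t$. This matters only for $N=3$.

\begin{lemma}\label{lem:Phi}
The function $\rho\mapsto\int\sigma B_\rho^2$ is odd, is positive for $\rho>0$ and has a positive derivative at $0$. Moreover
\[
\frac{\int\sigma B_\rho^{2^*}}{2^*\int\sigma B_\rho^2}=\Phi(\rho),\qquad\Phi'>0\ \text{ on }(0,\infty),\qquad\Phi''(0)>0,\qquad\Phi(+\infty)=+\infty .
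\]
\end{lemma}

\begin{proof}
A computation gives $\partial_\rho D=XD-\sigma D$. Integrating by parts, we get
\begin{equation}\label{eq:der}
A'(\rho)=-2\int\sigma D^{2-N},\qquad\frac d{d\rho}\int D^{-N}\log D=-\int\sigma D^{-N}.
\end{equation}

In Minkowski space $\R^{1,N+1}$ we have $D=-\langle P,\xi\rangle$. Here $\xi=(\cosh t,\sinh t,\omega)$ is a null vector, and $P=(\cosh\rho,0,e_N\sinh\rho)$ lies in the hyperbolic space $\mathbb H^{N+1}$. As functions of $P\in\mathbb H^{N+1}$,
\[
\Delta_PD^{-a}=a(a-N)D^{-a},\qquad\Delta_P(D^{-N}\log D)=-ND^{-N}.
\]
The integrals of these functions over $\cZ$ are invariant under $\R\times O(N)$. So they depend only on the distance $\rho$ from $P$ to a fixed geodesic. On such functions $\Delta_P=\mathfrak m^{-1}\partial_\rho\,\mathfrak m\,\partial_\rho$, with $\mathfrak m=\sinh^{N-1}\rho\cosh\rho$. We deduce that $\int D^{-N}=|S^N|$ for all $\rho$, and then that
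\begin{equation}\label{eq:ODE}
A'=-\frac{2(N-2)}N\,\bar A\tanh\rho,\qquad\frac d{d\rho}\int D^{-N}\log D=-|S^N|\tanh\rho .
\end{equation}
Formulas \eqref{eq:der} and \eqref{eq:ODE} give the first assertion and the expression of $\Phi$.

Since $A>0$, \eqref{eq:ODE} shows that $A'<0$ on $(0,\infty)$ and $A''(0)<0$. The average $\bar A$ inherits both properties. Finally $\bar A\to0$, since otherwise $A$ would become negative.
\end{proof}

\subsection{Bounded solutions}

\begin{lemma}\label{lem:bdd}
If $M$ is bounded, then $\gamma\to0$ and, for some $\rho_0\ge0$, $w\to B_{\rho_0}$ in $H^1(\cZ)$ and $|\gamma|/s\to\Phi(\rho_0)$. Moreover, there is no sequence of resonant triples in which both $M_1$ and $M_2$ are bounded.
\end{lemma}

\begin{proof}
The sequence $v$ has a nonzero local limit, so $\delta\to0$ by \eqref{eq:energy}. Hence $\gamma\to0$ and $w\to B_{\rho_0}$ locally, with $\rho_0\ge0$ by monotonicity in $\theta$. Since $w$ decreases in $|t|$, it is uniformly small for large $|t|$. Comparison gives $w\le C_ae^{-a|t|}$ for every $a<\frac{N-2}2$, and the convergence holds in $H^1$.

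{\bf Step 1.} {\sl Reduction to one dimension.} Let $k=2/\e$, $\alpha=\sqrt\Lambda/k$, $\tau=\alpha t$, and write
\[
w=\big(\alpha^2k(k+1)\big)^{k/2}(\cosh\tau)^{-k}\,\psi(\tau,\omega).
\]
Then \eqref{cyl} reads $\mathcal F(\psi,s,\gamma):=\mathcal P\psi-k(k+1)(\cosh\tau)^{-2}\psi^p=0$, where
\begin{equation}\label{def:P}
\mathcal P=-\partial_\tau^2+2k\tanh\tau\,\partial_\tau-\alpha^{-2}\Delta_\omega+k(k+1)(\cosh\tau)^{-2}.
\end{equation}
We use the spaces of symmetric functions
\begin{equation}\label{def:XY}
\mathcal X=\R\oplus(\cosh\tau)^{-1/2}C^{2,1/2}(\cZ),\qquad\mathcal Y=(\cosh\tau)^{-1/2}C^{0,1/2}(\cZ).
\end{equation}
The map $\mathcal F$ is analytic with values in $\mathcal Y$, for $\psi\in\mathcal X$ with $\inf\psi>0$ and $(s,\gamma)$ near $(0,0)$. By Lemma \ref{lem:A3}, $\mathcal P$ is an isomorphism, so $D_\psi\mathcal F$ is Fredholm of index zero.

Let $\psi_\rho\in\mathcal X$ correspond to $B_\rho$. The decay of $w$ shows that $(\cosh\tau)^{-2}\psi^p$ converges in $\mathcal Y$. Hence $\psi\to\psi_{\rho_0}$ in $\mathcal X$. For the same reason, symmetric elements of $\ker L$ correspond to elements of $\ker D_\psi\mathcal F$.

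At $(\psi_{\rho_0},0,0)$ this kernel is spanned by $\partial_\rho\psi_{\rho}$. Let $\Pi$ be a projection onto the range. Near this point, the solutions of $\Pi\mathcal F=0$ form an analytic family $\psi(\rho,s,\gamma)$ with $\psi(\rho,0,0)=\psi_\rho$. The family contains all nearby zeros of $\mathcal F$, and at such a zero $\ker D_\psi\mathcal F\subset\R\,\partial_\rho\psi$. If $\rho_0=0$, we perform the reduction equivariantly, so that changing $\rho$ into $-\rho$ amounts to changing $z$ into $-z$. Then $\psi(0,s,\gamma)\equiv1$, which is the radial solution.

{\bf Step 2.} {\sl The reduced equation.} Along this family define
\[
I(\rho,s,\gamma)=\int\sigma w^2,\qquad\tilde I(\rho,s,\gamma)=\frac1{p+1}\int\sigma w^{p+1}.
\]
These functions are analytic. Indeed $\int_{S^m}z\psi^2=O(e^{-|\tau|/2})$ for $\psi\in\mathcal X$, and $2k+\frac12>\frac1\alpha$ near $(s,\gamma)=(0,0)$. If $\rho_0=0$, both are odd in $\rho$.

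By Lemma \ref{lem:Phi}, the quotient $\Psi=\tilde I/I$ is analytic near $(\rho_0,0,0)$, is even in $\rho$ if $\rho_0=0$, and satisfies $\Psi(\rho,0,0)=\Phi(\rho)$. In a neighbourhood of $(\rho_0,0,0)$, both $I$ and $\partial_\rho\Psi$ therefore have the sign of $\rho$.

An admissible solution has $I>0$ by monotonicity in $\theta$, so it corresponds to some $\rho>0$. By \eqref{KW},
\begin{equation}\label{eq:reduced}
\Psi(\rho,s,\gamma)=|\gamma|/s .
\end{equation}
In particular $|\gamma|/s\to\Phi(\rho_0)$.

Consider now a sequence of resonant triples with $M_1,M_2$ bounded. As $\Phi$ is injective, $w_1$ and $w_2$ have the same limit. Equation \eqref{eq:reduced} has at most one positive solution near $\rho_0$, so $w_1=w_2$. Then $\phi$ is a multiple of $\partial_\rho w$, and \eqref{KWlin} says that $|\gamma|\partial_\rho I=s\,\partial_\rho\tilde I$. Together with \eqref{eq:reduced} this gives $\partial_\rho\Psi=0$, a contradiction.
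\end{proof}

\subsection{Concentrating solutions}

Assume now that $M\to\infty$, and let $\mu=M^{-\e/2}$. For a function $\zeta$ on $\cZ_R$ we write $\tilde\zeta(x)=\zeta(\exp_o(\mu x))/M$. By \cite{CGS},
\[
\tilde v\to U(x):=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}\quad\text{locally}.
\]
The rescaling multiplies $\int v^{2^*}$ by $M^{-Ns/(N-2)}\le1$, and $\int U^{2^*}=S^{N/2}$. So Fatou's lemma and \eqref{eq:energy} yield
\begin{equation}\label{eq:noloss}
M^2\mu^{N-2}=M^s\to1,\qquad\lim_{K\to\infty}\limsup\int_{d>K\mu}v^{2^*}=0 .
\end{equation}

Let $r=\frac12\min(d(x),1)$. We apply the usual small energy estimate to $r^{2/\e}v(\exp_x(r\,\cdot))$, which is a subsolution of $-\Delta\hat v=\hat v+\hat v^{p^*}$ and has small $L^{2^*}$ norm on the unit ball. It shows that for every $\eta>0$ there is $K$ such that, eventually,
\begin{equation}\label{eq:weak}
v^{p-1}\le\eta\min(d,1)^{-2}\quad\text{on }\{d\ge K\mu\}.
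\end{equation}

Set $\Xi(\mu)=\mu$ if $N=3$, $\Xi(\mu)=\mu^2|\log\mu|$ if $N=4$, and $\Xi(\mu)=\mu^2$ if $N\ge5$.

\begin{lemma}\label{lem:asym}
Let $\zeta\in H^1$ solve $-\Delta\zeta+\zeta=q\zeta$ with $\|\zeta\|_\infty=M$. Assume that $0\le q\le C\mu^{-2}$, and that $q$ satisfies the estimate \eqref{eq:weak} in place of $v^{p-1}$. Then, with $\nu=\frac1{20}$,
\begin{equation}\label{eq:point}
|\zeta|\le CM(1+d/\mu)^{-(N-2)(1-\nu)}e^{-(1-2\nu)d},
\end{equation}
and a subsequence of $\tilde\zeta$ converges in $C^1_{loc}$ to some $\zeta_\infty\not\equiv0$. If in addition $q$ is at most a constant times the power $p-1$ of the right-hand side of \eqref{eq:point}, then
\begin{equation}\label{eq:asym}
\int\sigma v\zeta=\big([\zeta_\infty]+o(1)\big)\,\Xi(\mu),\qquad
[\zeta_\infty]:=\begin{cases}\int_{\R^N}U\zeta_\infty&\text{if }N\ge5,\\ C_0\int_{\R^N}(-\Delta\zeta_\infty)&\text{if }N=3,4,\end{cases}
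\end{equation}
where $C_0>0$ depends only on $N$ and $R_\infty$.
\end{lemma}

\begin{proof}
Let $G$ be the Green function of $-\Delta+1$ with pole at $o$. By Lemma \ref{lem:A2},
\[
(-\Delta+1)G^{1-\nu}=\nu G^{1-\nu}\Big(1+(1-\nu)\frac{|\nabla G|^2}{G^2}\Big)\ge c\min(d,1)^{-2}G^{1-\nu}.
\]
So $G^{1-\nu}$ is a strict supersolution on $\{d>K\mu\}$ for a suitable $K$. Lemma \ref{lem:A1} gives $|\zeta|\le CM(\mu^{N-2}G)^{1-\nu}$ there, which proves \eqref{eq:point}. In particular $|\zeta|$ attains its maximum at a distance $O(\mu)$ from $o$, and $\zeta_\infty\not\equiv0$. Note that $\zeta=v$, $q=v^{p-1}$ satisfy all the assumptions of the lemma.

We have $|\sigma|\le e^{d/R}$ with $\frac1R<\frac2{N-2}$. For $N\ge5$, \eqref{eq:asym} thus follows from \eqref{eq:point}, \eqref{eq:noloss} and dominated convergence.

Let $N=3$ or $4$. Then $|q\zeta|\le CM\mu^{-2}(1+d/\mu)^{-N-1}e^{-2d}$. Green's representation formula gives
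\begin{equation}\label{eq:sharp}
|\zeta|\le CM\mu^{N-2}(\mu+d)^{2-N}e^{-(1-2\nu)d}.
\end{equation}
At points where $d/\mu\to\infty$ and $d$ stays bounded, it also gives
\[
\zeta=M\mu^{N-2}G\,\Big(\int_{\R^N}(-\Delta\zeta_\infty)+o(1)\Big).
\]
The same formulas hold for $v$.

If $N=4$, the regions $\{d\le K\mu\}$ and $\{d\ge1\}$ contribute $O(\mu^2)$ to $\int\sigma v\zeta$. The integral of $\sigma G^2$ over the remaining region is asymptotic to a positive multiple of $|\log\mu|$. This proves \eqref{eq:asym}.

If $N=3$, we claim that the contribution of $\{d\ge T\}$ to $\mu^{-1}\int\sigma v\zeta$ is uniformly small for large $T$. For $R\ge1$ this follows from \eqref{eq:sharp}. For $R\le1$ we may use the sets $\{|t|\ge T\}$ instead. By Lemma \ref{lem:A2}(iv), $v$ and $\zeta$ differ there from their spherical means by $O(M\mu e^{-\sqrt3|t|})$. Since $z$ has mean zero,
\[
\int_{S^2_R}z\,v\zeta=O\big(\mu\,e^{-(1-2\nu+\sqrt3)|t|}\big),\qquad1-2\nu+\sqrt3>2>\tfrac1R,
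\]
and the claim follows. So \eqref{eq:asym} holds with $C_0=\int U^{5}\cdot\lim\int\sigma G^2$. This limit is positive. Indeed $\sigma\to1$ if $R_\infty=\infty$, and otherwise the limit of $G$ is strictly decreasing in $\theta$.
\end{proof}

By \eqref{eq:point}, \eqref{eq:noloss} and dominated convergence, $\int\sigma v^{p+1}\to S^{N/2}$. Hence \eqref{KW} and \eqref{eq:asym} give
\begin{equation}\label{eq:rate}
\frac\delta s\,\Xi(\mu)\to\frac{S^{N/2}}{2^*[U]}>0 .
\end{equation}
In particular $|\gamma|/s\to\infty$ whenever $M\to\infty$.

\begin{proof}[Proof of Proposition \ref{prop:crit}]
If $|\gamma|/s$ is bounded, then $M_1$ and $M_2$ are bounded, which Lemma \ref{lem:bdd} excludes. So we may assume that $|\gamma|/s\to\infty$. By the same lemma, $M_1,M_2\to\infty$. By \eqref{eq:rate}, $\Xi(\mu_1)/\Xi(\mu_2)\to1$, hence $\mu_1/\mu_2\to1$ and $M_1/M_2\to1$.

Normalize $\|\phi\|_\infty=M_1$. Lemma \ref{lem:asym} applies to $\phi$, with $v=v_1$ or, up to a factor $1+o(1)$, with $v=v_2$. The limit $\phi_\infty\ne0$ is symmetric, lies in $L^{2^*}$ and solves $-\Delta\phi_\infty=p^*U^{p^*-1}\phi_\infty$. By \cite{BE}, $\phi_\infty=aZ$ with $a\ne0$ and $Z=x\cdot\nabla U+\frac{N-2}2U$.

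We have $\int U^{p^*}Z=0$. So by dominated convergence the right-hand side of \eqref{KWlin} is $o(s)$. By \eqref{eq:asym} and \eqref{eq:rate}, its left-hand side is
\[
2\delta\,\Xi(\mu_1)\big(a[Z]+o(1)\big)=s\Big(\frac{2aS^{N/2}}{2^*}\,\frac{[Z]}{[U]}+o(1)\Big).
\]
Integration by parts gives $[Z]=-[U]$ for $N\ge5$ and $[Z]=-\frac{N-2}2[U]$ for $N=3,4$. This is a contradiction.
\end{proof}

\section{The first branch}\label{se:6}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Propositions \ref{prop:sub} and \ref{prop:crit}, the parameters for which a resonant triple exists are contained in a compact subset $K_N$ of $\cR$. Outside $K_N$ the admissible solution is unique. Every ground state is admissible after a dilation and a rotation, so (i) follows. Assertion (ii) follows from Lemma \ref{lem:sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:branch}]
Choose $s_0$ such that $K_N\subset\{s_0\le s\le2-s_0\}$, and fix $s\in(0,s_0)\cup(2-s_0,2)$. Put $u^*_{\gamma_1}=u_{\gamma_1}$, and let $\Gamma$ be the graph of $\gamma\mapsto u^*_\gamma$ over $(-\infty,\gamma_1]$.

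The function $C_{HS}(s,\cdot)$ is concave, so $c(s,\cdot)$ is continuous. By Lemma \ref{lem:comp} with $\e$ fixed, every sequence $u^*_\gamma$ with convergent parameters has a subsequence converging in $D^{1,2}$ to a ground state. This limit has the symmetry and monotonicity of $\mathcal K$. By uniqueness, $\gamma\mapsto u^*_\gamma$ is continuous in $D^{1,2}$. Since $\gamma_1<0$, comparison gives $w\le Ce^{-a|t|}$ with some $a>\frac{N-2}2$, locally uniformly in $\gamma\le\gamma_1$. Hence the map is continuous in $L^\infty(\R^N)$ as well. Thus $\Gamma$ is closed and connected, and $\Gamma\subset\mathcal C_1$.

Conversely, let $(\gamma,u)$ be close to a point of $\Gamma$, with $u\in\mathcal K$ a non-radial solution. Then $\gamma<\gamma_1$ by \cite{DEL}, and $E(u)<(1+s)c(s,\gamma)$ by continuity. So $u$ is admissible and $(\gamma,u)\in\Gamma$. Therefore $\Gamma$ is also relatively open in $\mathcal C_1$, and $\Gamma=\mathcal C_1$.

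Finally, the one-sided derivatives of $C_{HS}(s,\cdot)$ are limits of $-E(u)^{-2/p_s}\int|x|^{-2}u^2$ along ground states $u$. This quantity is invariant under dilations and rotations, and it depends continuously on $\gamma$. Hence $C_{HS}(s,\cdot)$ is of class $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:limit}]
The properties of $\Phi$ are given by Lemma \ref{lem:Phi} and the identity $|S^N|=\frac{N-2}{N-1}A(0)$. If $\beta<\infty$, then $M$ is bounded by \eqref{eq:rate}, and Lemma \ref{lem:bdd} identifies the limit of every subsequence. If $\beta=\infty$, then $M\to\infty$ by Lemma \ref{lem:bdd}, and \eqref{eq:point} shows that the energy concentrates at $o$, that is, at $x=e_N$.
\end{proof}

\appendix
\section{}\label{se:A}

We gather here three facts about linear equations. The first one is classical, see \cite{BCN}.

\begin{lemma}\label{lem:A1}
Let $q$ be locally bounded on $\cZ_R$, $R\le\infty$, and let $\zeta$ solve $-\Delta\zeta=q\zeta$.
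\begin{enumerate}[(i)]
\item If $\zeta\in L^2$ and $h$ is a positive solution of the same equation, then $\zeta/h$ is constant.
\item Let $\zeta\in H^1$, and let $h>0$ be a strict supersolution on an open set $\Omega$. If $\zeta\le h$ on $\partial\Omega$, then $\zeta\le h$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on a large ball. In case (i), $\operatorname{div}(h^2\nabla(\zeta/h))=0$, so $\int\chi^2h^2|\nabla(\zeta/h)|^2\le4\int\zeta^2|\nabla\chi|^2\to0$. In case (ii), $\xi=(\zeta/h-1)^+$ vanishes on $\partial\Omega$ and satisfies $\operatorname{div}(h^2\nabla\xi)\ge h(-\Delta h-qh)\xi$. Testing with $\chi^2\xi$, and using $h\xi\le|\zeta|$, gives $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $G_R$ be the Green function of $-\Delta+1$ on $\cZ_R$, and let $d$ be the distance between its two arguments. Uniformly for $R\ge\frac{N-2}2$:
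\begin{enumerate}[(i)]
\item $G_R\le C_\eta d^{2-N}e^{-(1-\eta)d}$ for every $\eta>0$;
\item as $d\to0$, $G_R$ and $|\nabla G_R|$ are asymptotic to the corresponding quantities for the fundamental solution of $-\Delta$ in $\R^N$;
\item $G_R\to G_{R_\infty}$ locally outside the diagonal as $R\to R_\infty\le\infty$, and $G_R(\cdot,o)$ is strictly decreasing in $\theta$;
\item if $N=3$, $R\le1$ and $|t-t'|\ge1$, then $G_R$ differs from its spherical mean by $O(e^{-\sqrt3|t-t'|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifolds $\cZ_R$ have nonnegative Ricci curvature and uniformly bounded geometry. The function $G_R$ is the Laplace transform of the heat kernel, which is the product of the heat kernels of $\R$ and $S^m_R$. Then (i) follows from the Gaussian bound of \cite{LY}, and (ii) from the usual parametrix. Assertion (iii) follows from (i), (ii) and the monotonicity of the heat kernel of the sphere. For (iv), the component of $G_R$ on the spherical harmonics of degree $j$ decays at the rate $(1+j(j+1)R^{-2})^{1/2}$, which is at least $\sqrt3$ for $j\ge1$.
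\end{proof}

\begin{lemma}\label{lem:A3}
For $(s,\gamma)$ near $(0,0)$, the operator $\mathcal P$ of \eqref{def:P} is an isomorphism between the spaces $\mathcal X$ and $\mathcal Y$ of \eqref{def:XY}.
\end{lemma}

\begin{proof}
By continuity it is enough to consider $k=\frac{N-2}2$ and $\alpha=1$. With $W=(\cosh\tau)^{-k}$ we have $\mathcal P=W^{-1}(-\Delta+k^2)W$, so $\mathcal P$ is injective. Let $g\in\mathcal Y$, so that $Wg=O(e^{-(k+1/2)|\tau|})$. On functions of $\tau$ alone, the Green function of $-\Delta+k^2$ is $e^{-k|\tau-\tau'|}/(2k)$. On functions with zero spherical means it decays at the rate $\sqrt{k^2+m}=k+1$. Hence $W^{-1}(-\Delta+k^2)^{-1}(Wg)$ is a constant plus $O(e^{-|\tau|/2})$. Schauder estimates conclude the proof.
\end{proof}

\end{document}
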